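\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\hgt}{ht}

\title{Bruhat covers and the Lookup Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao recently proved the \emph{Lookup Conjecture} of Boe and Graham: in finite type, rational smoothness of a Schubert variety at a torus-fixed point $x$ is decided by the Bruhat graph degrees of $x$ and of its upward neighbors. We prove that, in every type except $F_4$, only the neighbors which \emph{cover} $x$ in Bruhat order are needed. The main step is a reduction to rank three that is valid for all Kac--Moody groups.

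We also settle the stronger, parabolic form of the Lookup Conjecture in finite type. It is true whenever there is no factor of type $F_4$, and it is false in $F_4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lookup Conjecture and Bruhat covers}
Let $(W,S)$ be the Weyl group of a complex Kac--Moody group, and let $T$ be its set of reflections. The Bruhat graph has an edge $x\to y$ whenever $y=tx>x$ with $t\in T$. The edge is a \emph{cover}, written $x\lessdot y$, if $\ell(y)=\ell(x)+1$. For $x\le w$ put
\[
 d_w(x)=\lvert\{t\in T\mid tx\le w\}\rvert,\qquad q_w(x)=d_w(x)-\ell(w).
\]
The \emph{defect} $q_w(x)$ is nonnegative, as conjectured by Deodhar \cite{Deodhar} and proved for all Coxeter groups by Dyer \cite{DyerNil}. By the Carrell--Peterson criterion \cite{Carrell,Kumar}, the Schubert variety $X_w$ is rationally smooth at the fixed point $x$ exactly when
\begin{equation}\label{eq:CP}
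 q_w(y)=0\qquad\text{for all } y\in[x,w].
\end{equation}

In type $A$ it is enough to test $y=x$ \cite{Deodhar}, but this already fails in $B_3$ and $D_4$. The \emph{Lookup Conjecture} of Boe and Graham \cite{BG} asserts that \eqref{eq:CP} follows from
\begin{equation}\label{eq:lookup}
 q_w(x)=0\quad\text{and}\quad q_w(y)=0\text{ whenever } x\to y\le w.
\end{equation}
Gaetz and Gao \cite[Thm.~1.2]{GG} showed that this holds in a crystallographic Coxeter group once it holds in the reflection subgroups of intrinsic rank three. They deduced it for all finite Weyl groups \cite[Cor.~1.3]{GG} and, using \cite{BGAffine,GL}, for type $\widetilde A_n$.

We show that the edges of length greater than one can almost always be ignored. Say that $W$ satisfies the \emph{cover criterion} if \eqref{eq:CP} follows from
\begin{equation}\label{eq:cover}
 q_w(x)=0\quad\text{and}\quad q_w(y)=0\text{ whenever } x\lessdot y\le w.
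\end{equation}
At $x=e$, for instance, \eqref{eq:lookup} involves all reflections below $w$, whereas \eqref{eq:cover} involves only the simple ones.

\begin{theorem}\label{thm:main}
A finite Weyl group satisfies the cover criterion if and only if it has no irreducible factor of type $F_4$.
\end{theorem}

The proof starts from \cite[Cor.~1.3]{GG} and examines the lowest neighbors of $x$ at which \eqref{eq:lookup} fails.

\begin{definition}\label{def:jump}
A \emph{jump} is a triple $(x,z,w)$ with $x\to z\le w$ such that $q_w(z)>0$, while $q_w(x)=0$ and $q_w(y)=0$ for all $y$ with $x\to y<z$. The jump is \emph{long} if $z$ does not cover $x$.
\end{definition}

In a group without long jumps, \eqref{eq:cover} implies \eqref{eq:lookup}. Our second result shows, in arbitrary Kac--Moody type, that long jumps originate in rank three.

\begin{theorem}\label{thm:reduction}
Let $W$ be a crystallographic Coxeter group. If no reflection subgroup of intrinsic rank three has a long jump, then $W$ has none. If the Lookup Conjecture also holds in these subgroups, then $W$ satisfies the cover criterion.
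\end{theorem}

\begin{corollary}\label{cor:ADE}
Let $W$ be a finite simply-laced Weyl group, and suppose $q_w(x)=0$. If $x\to z\le w$ and $q_w(z)>0$, then $q_w(y)>0$ for some $y$ with $x\lessdot y\le z$.
\end{corollary}

Type $B_n$ requires a further argument, because of one exceptional triple in $B_3$.

\subsection{The Parabolic Lookup Conjecture}
For $W$ finite and $J\subseteq S$, let $M_J$ be the set of longest elements of the cosets $xW_J$. Boe and Graham proposed a stronger version of their conjecture, which we state in the form recalled in \cite[\S1.2]{GG}.

\begin{conjecture}[{\cite[Conj.~1.2]{BG}}]\label{conj:parabolic}
Let $x\le w$ lie in $M_J$. If $q_w(x)=0$, and $q_w(y)=0$ for every $y\in M_J$ with $x\to y\le w$, then $X_w$ is rationally smooth at $x$.
\end{conjecture}

This does not follow formally from the Lookup Conjecture, since $x$ usually has upward neighbors outside $M_J$. It is known in cases where the defect at $x$ alone decides rational smoothness, such as type $A$ \cite{Deodhar} and the cominuscule quotients (see \cite[Thm.~1.4]{BG} and \cite[Thm.~1.7]{GG}). Its analogue for type $A$ affine Grassmannians is \cite[Cor.~1.6]{GG}.

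\begin{theorem}\label{thm:parabolic}
Let $W$ be a finite Weyl group.
\begin{enumerate}
\item Suppose $W$ has no factor of type $F_4$, and let $x\le w$ lie in $M_J$. Then $X_w$ is rationally smooth at $x$ if and only if $q_w(x)=0$ and $q_w(y)=0$ for every $y\in M_J$ with $x\lessdot y\le w$. In particular, Conjecture~\ref{conj:parabolic} holds for every $J$.
\item Conjecture~\ref{conj:parabolic} is false in type $F_4$, for $J=\{s_2,s_3\}$ and $w=w_0s_1s_4$.
\end{enumerate}
\end{theorem}

We do not classify all the exceptions in $F_4$, and we do not verify the rank-three hypotheses of Theorem~\ref{thm:reduction} for infinite groups.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the facts we use about reflection subgroups and the nil-Hecke ring. Section~\ref{sec:rigidity} compares two Bruhat intervals along a dihedral coset. Section~\ref{sec:reduction} applies this to the slices of \cite{GG} and proves Theorem~\ref{thm:reduction} and Corollary~\ref{cor:ADE}. Section~\ref{sec:finite} treats type $B$ and proves the positive half of Theorem~\ref{thm:main}. Section~\ref{sec:parabolic} proves Theorem~\ref{thm:parabolic} and the negative half of Theorem~\ref{thm:main}.

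\section{Preliminaries}\label{sec:prelim}

Our reference for Coxeter groups is \cite{BB}, and our notation follows \cite{GG}. Roots are taken in a Kac--Moody realization, except in Sections~\ref{sec:nilhecke} and~\ref{sec:rigidity}, where we use a geometric realization; see \cite[\S2.1]{GG}. We write $\Phi\supset\Phi^+$ for the real roots and the positive ones.

\subsection{Reflection subgroups and slices}
A reflection subgroup $H\le W$ has a canonical Coxeter structure, with length $\ell_H$ and Bruhat order $\le_H$. The number of its simple generators is its \emph{intrinsic rank}. For a subspace $U$ spanned by roots, $H_U$ denotes the subgroup generated by the $s_\alpha$ with $\alpha\in\Phi\cap U$.

Each coset $Hx$ has a unique minimum $x_0$, characterized by $x_0^{-1}\alpha\in\Phi^+$ for all positive roots $\alpha$ of $H$. The map $h\mapsto hx_0$ is an isomorphism from the Bruhat graph of $H$ to the Bruhat graph induced on $Hx$ (\cite{DyerGraph}; see \cite[Prop.~2.2]{GG}). We put $\hgt_H(hx_0)=\ell_H(h)$. Thus $\hgt_H(y)$ counts the $t\in H\cap T$ with $ty<y$. The \emph{slice}
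\[
 I_H(w;x)=\{h\in H\mid hx_0\le w\}
\]
is a finite order ideal of $H$.

For an order ideal $I$ and $y\in I$, let $N_I(y)$ be the set of neighbors of $y$ in $I$, and let $d_I(y)=\lvert N_I(y)\rvert$. When $I=[e,v]$ we write $N_v(y)$. Let $\cM_I(y)$ be the set of maximal elements of $I$ above $y$. We make it a graph by joining $v\ne v'$ when some $h\ge y$ is covered by both. If $I$ is a slice, then all these notions, and the defects $q_v$ for $v\in I$, are understood in $H$.

\subsection{Dihedral reflection subgroups}
For a root $\alpha$, let $\cD_\alpha$ be the set of maximal dihedral reflection subgroups containing $s_\alpha$. These are the groups $H_P$, where $P\ni\alpha$ is a plane spanned by roots. Every reflection other than $s_\alpha$ lies in exactly one of them.

\begin{lemma}\label{lem:noncover}
If the edge $x\to z=s_\beta x$ is not a cover, then $\hgt_M(z)-\hgt_M(x)\ge3$ for some $M\in\cD_\beta$.
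\end{lemma}
\begin{proof}
Counting the inversions of $z$ and $x$ other than $s_\beta$ gives
\[
 \ell(z)-\ell(x)-1=\sum_{M\in\cD_\beta}\bigl(\hgt_M(z)-\hgt_M(x)-1\bigr).
\]
The left side is positive and each summand is even.
\end{proof}

For $x$ and $y=s_\alpha x$ below $w$, and $M\in\cD_\alpha$, put
\[
 \delta_M(x,y)=\lvert\{t\in M\cap T\mid ty\le w\}\rvert-\lvert\{t\in M\cap T\mid tx\le w\}\rvert .
\]

\begin{proposition}[{\cite[Props.~3.2 and~3.3, Cor.~3.4]{GG}}]\label{prop:delta}
Let $x$ and $y=s_\alpha x$ lie below $w$.
\begin{enumerate}
\item We have $\delta_M(x,y)=0$ if and only if $I_M(w;x)$ has a unique maximal element.
\item If $q_w(x)=0$, then each $\delta_M(x,y)$ is $0$ or $1$, and $q_w(y)=\sum_{M\in\cD_\alpha}\delta_M(x,y)$.
\item Suppose $q_w(x)=0$ and $s_\alpha\in H=H_U$. Write $I=I_H(w;x)$, $x=ux_0$ and $y=u'x_0$. Then $d_I(u')-d_I(u)$ is the sum of the $\delta_M(x,y)$ with $M\subseteq H$.
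\end{enumerate}
\end{proposition}

\subsection{Nil-Hecke coefficients}\label{sec:nilhecke}
Let $\cR$ be the symmetric algebra of a geometric realization of $W$. The nil-Hecke ring of Kostant and Kumar \cite{KK} attaches to each pair $x\le w$ a rational function
\[
 E_{x,w}=\frac{C_{x,w}}{A_{x,w}},\qquad A_{x,w}=\prod_{\alpha\in\Phi^+,\ s_\alpha x\le w}\alpha ,
\]
where $C_{x,w}\in\cR$ is nonzero and homogeneous of degree $q_w(x)$ \cite{DyerNil}. If $x$ and $y=s_\alpha x$ lie below $w$, then by \cite[Prop.~3.1]{GG}
\begin{equation}\label{eq:residue}
 \alpha E_{x,w}\equiv-\alpha E_{y,w}\pmod{\alpha\cR_{(\alpha)}}.
\end{equation}
Suppose moreover that $q_w(x)=0$. Then $C_{x,w}$ is a nonzero constant, so both sides of \eqref{eq:residue} are nonzero modulo $\alpha$. As in the proof of \cite[Prop.~3.3]{GG}, it follows that
\begin{equation}\label{eq:numerator}
 C_{y,w}\equiv c\prod_{M\in\cD_\alpha}\beta_M^{\,\delta_M(x,y)}\pmod{\alpha},
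\end{equation}
where $c\ne0$ is a constant and $\beta_M$ is a root of $M$ other than $\pm\alpha$.

\section{Neighbor sets along a dihedral coset}\label{sec:rigidity}

The next proposition is modeled on \cite[Prop.~3.7]{GG}, from which we take the idea of comparing two intervals through a common coatom. That result assumes \eqref{eq:CP} for both intervals. We know only four defects in each, so the functions involved need not be polynomials. We compensate by localizing at the plane of a dihedral subgroup.

\begin{proposition}\label{prop:rigidity}
Let $W$ be a Coxeter group. Suppose that $u\to z=s_\beta u\le h$, and that $h$ is covered by both $v$ and $v'$. Let $M\in\cD_\beta$ satisfy $\hgt_M(z)-\hgt_M(u)\ge3$, and let $u_1,u_2$ be the two elements of $Mu$ of height $\hgt_M(u)+1$. Assume that
\begin{enumerate}
\item $q_v$ and $q_{v'}$ vanish at $u,u_1,u_2$ and $z$;
\item $N_v$ and $N_{v'}$ agree at $u,u_1$ and $u_2$.
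\end{enumerate}
Then $N_v(z)=N_{v'}(z)$.
\end{proposition}
\begin{proof}
We may pass to the parabolic subgroup generated by the supports of $v$ and $v'$, so that the rank is finite. Let $y_1,y_2$ be the two elements of $Mu$ of height $\hgt_M(u)+2$. For all $i,j$ there are edges
\[
 u\to u_i\to y_j\to z,
\]
labeled by roots of $M$. Let $\fp\subset\cR$ be the prime ideal generated by the roots of $M$. For each of these six vertices $y$, put
\[
 F_y=\frac{E_{y,h}}{E_{y,v}}=\frac{C_{y,h}}{C_{y,v}}\cdot\frac{A_{y,v}}{A_{y,h}} .
\]
This is homogeneous of degree one, and the last factor is a polynomial. When $q_v(y)=0$, it is therefore a linear form.

We claim that $F_{y_j}\in\cR_\fp$. Since $q_v(u)=q_v(u_1)=0$, Proposition~\ref{prop:delta} shows that $I_M(v;u)$ has a unique maximal element. Hence $\delta_M(u_1,y_j)=0$, computed with respect to $v$. Apply \eqref{eq:numerator} to the edge $u_1\to y_j$. It shows that, modulo $\fp$, the polynomial $C_{y_j,v}$ is a nonzero constant times a product of roots outside the plane of $M$. Thus $C_{y_j,v}\notin\fp$, proving the claim.

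Let $y\to y'$ be one of the displayed edges, with root $\gamma$. At least one endpoint has $q_v=0$, so $\gamma E_{y,v}$ and $\gamma E_{y',v}$ are nonzero modulo $\gamma$. Dividing \eqref{eq:residue} for $h$ by \eqref{eq:residue} for $v$ gives
\begin{equation}\label{eq:congruence}
 F_y-F_{y'}\in\gamma\cR_{(\gamma)}\cap\cR_\fp=\gamma\cR_\fp .
\end{equation}
All of this applies equally to $F'_y=E_{y,h}/E_{y,v'}$.

By (1) and (2), the ratio $E_{y,v'}/E_{y,v}$ is a nonzero constant for $y=u,u_1,u_2$. By \eqref{eq:residue} these three constants have a common value $\lambda$. So $G_y=F_y-\lambda F'_y$ vanishes at $u_1$ and $u_2$. By \eqref{eq:congruence}, $G_{y_j}$ is divisible in $\cR_\fp$ by two nonproportional roots of $M$, and hence lies in $\fp^2\cR_\fp$. Writing $\gamma_j$ for the root of $y_j\to z$, we obtain
\begin{equation}\label{eq:Gz}
 G_z\in\gamma_j\cR_\fp+\fp^2\cR_\fp\qquad(j=1,2).
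\end{equation}
In particular the linear form $G_z$ lies in $\fp$, so it is a real combination of $\gamma_1$ and $\gamma_2$. These two roots form a basis of $\fp\cR_\fp/\fp^2\cR_\fp$ over the residue field. Hence \eqref{eq:Gz} forces $G_z=0$.

Since $z\le h$, we have $E_{z,h}\ne0$, and so $E_{z,v'}=\lambda E_{z,v}$. The numerators $C_{z,v}$ and $C_{z,v'}$ are constants by (1). Therefore $A_{z,v}$ and $A_{z,v'}$ have the same factors, which is the assertion.
\end{proof}

\section{Reduction to rank three}\label{sec:reduction}

In this section $W$ is crystallographic, with a fixed Kac--Moody realization.

\subsection{Local connectedness of slices}
Gaetz and Gao proved that a slice is pure, and connected in codimension one, at a point of defect zero. We need connectedness at the points above it as well.

\begin{proposition}\label{prop:slice}
Let $q_w(x)=0$, let $H=H_U$ and $I=I_H(w;x)$, and write $x=ux_0$ and $D=d_I(u)$.
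\begin{enumerate}
\item Every $v\in\cM_I(u)$ satisfies $\ell_H(v)=D$, $q_v(u)=0$ and $N_v(u)=N_I(u)$.
\item If $u\to y\in I$ and $q_w(yx_0)=0$, then $q_v(y)=0$ and $N_v(y)=N_I(y)$ for every $v\in\cM_I(u)$.
\item The graph $\cM_I(y)$ is connected for every $y\in I$ with $y\ge_Hu$.
\end{enumerate}
\end{proposition}
\begin{proof}
The equality $\ell_H(v)=D$ is part of \cite[Prop.~4.1]{GG}. The rest of (1) and (2) follows as in \cite[\S5]{GG}. Namely, $N_v(u)\subseteq N_I(u)$ has at least $D$ elements because defects are nonnegative, which gives (1). In (2) we then have $y\le_Hv$, and $d_I(y)=D$ by Proposition~\ref{prop:delta}, so the same count applies.

For (3) we use the construction in the proof of \cite[Prop.~4.1]{GG}. It provides affine cells $C_h$ in the flag variety, for $h\in H$, with
\[
 \dim C_h=\ell_H(h),\qquad \overline{C_v}=\bigsqcup_{h\le_Hv}C_h .
\]
It also provides a Cohen--Macaulay local ring $\mathcal O$ whose reduced spectrum is the germ of $\bigcup_{v\in\cM_I(u)}\overline{C_v}$ at the fixed point $x$. Since $u\le_Hy$, the irreducible variety $\overline{C_y}$ passes through this point, and so defines a prime ideal of $\mathcal O$.

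The localization of $\mathcal O$ at this prime is Cohen--Macaulay, and its minimal primes correspond to the $\overline{C_v}$ with $v\in\cM_I(y)$. By Hartshorne's theorem \cite{Hartshorne}, the spectrum of a Cohen--Macaulay local ring is connected in codimension one. Thus any two elements of $\cM_I(y)$ are linked by a sequence with the following property: for consecutive terms $v\ne v'$, the intersection $\overline{C_v}\cap\overline{C_{v'}}$ has a component of dimension $D-1$ containing $\overline{C_y}$. Such a component is $\overline{C_h}$ for some $h\ge_Hy$ covered by both $v$ and $v'$. So $v$ and $v'$ are adjacent in $\cM_I(y)$.
\end{proof}

\subsection{Long jumps in slices}

\begin{proposition}\label{prop:localize}
Let $(x,z,w)$ be a long jump. There is a three-dimensional subspace $U$, spanned by roots, such that the following holds for $H=H_U$ and $I=I_H(w;x)$. We have $x=ux_0$ and $z=u'x_0$ with $u,u'\in I$, and $(u,u',v)$ is a long jump in $H$ for some $v\in\cM_I(u)$.
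\end{proposition}
\begin{proof}
Write $z=s_\beta x$. By Lemma~\ref{lem:noncover}, choose $M\in\cD_\beta$ with $\hgt_M(z)-\hgt_M(x)\ge3$. The two elements of $Mx$ of height $\hgt_M(x)+1$ are upward neighbors of $x$ below $z$, so they have defect zero. By Proposition~\ref{prop:delta}, the slice $I_M(w;x)$ has a unique maximal element, and $\delta_M(x,z)=0$. Since $q_w(z)>0$, some other $M'\in\cD_\beta$ has $\delta_{M'}(x,z)=1$.

Let $U$ be the sum of the planes of $M$ and $M'$. It has dimension three, and $H$ contains both $M$ and $M'$. Put $D=d_I(u)$. Proposition~\ref{prop:delta} gives $d_I(u')>D$. By Proposition~\ref{prop:slice}(1), every $v\in\cM_I(u)$ lies above $u'$, so $\cM_I(u)$ and $\cM_I(u')$ have the same vertices. If $u\to y<_Hu'$, then $x\to yx_0<z$, and so $q_w(yx_0)=0$. Hence for every $v\in\cM_I(u)$ we have
\begin{equation}\label{eq:below}
 q_v(y)=0\ \text{ and }\ N_v(y)=N_I(y)\qquad\text{if } y=u\text{ or } u\to y<_Hu'.
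\end{equation}
Also, $u'$ does not cover $u$ in $H$, because $M\subseteq H$. It remains to find $v$ with $q_v(u')>0$.

Suppose there is none. Then each set $N_v(u')$ has $D$ elements, while their union $N_I(u')$ has more. So these sets are not all equal. By Proposition~\ref{prop:slice}(3), there are $v,v'\in\cM_I(u')$ which cover a common element $h\ge_Hu'$ and satisfy $N_v(u')\ne N_{v'}(u')$. In view of \eqref{eq:below}, this contradicts Proposition~\ref{prop:rigidity}, applied in $H$ to the edge $u\to u'$ and the subgroup $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We use the same induction as \cite[\S5]{GG}. Suppose some reflection subgroup $K\le W$ has a long jump $(x,z,w)$, and choose one with $\ell_K(w)$ minimal. After shrinking $K$ we may assume that $w$ has full support in $K$. All defects vanish in rank at most two, so the hypothesis shows that $K$ has rank at least four.

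The group $K$ is crystallographic. Proposition~\ref{prop:localize}, applied in $K$, gives a long jump $(u,u',v)$ in a reflection subgroup $H=H_U$, with $\ell_H(v)=d_I(u)$. By \cite[Lem.~4.2]{GG}, the conditions $q_w(x)=0$ and $\dim U<\lvert\supp(w)\rvert$ imply $d_I(u)<\ell_K(w)$. This contradicts minimality, so $W$ has no long jump.

Consequently \eqref{eq:cover} implies \eqref{eq:lookup}: a minimal upward neighbor of $x$ with positive defect would give a jump, and so would cover $x$. The last assertion now follows from \cite[Thm.~1.2]{GG}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ADE}]
A reflection subgroup of rank three is reducible or of type $A_3$. In the first case all defects vanish. In the second there are no jumps, by Deodhar's theorem in type $A$ \cite{Deodhar}. So $W$ has no long jump. Take $y$ minimal subject to $x\to y\le z$ and $q_w(y)>0$.
\end{proof}

\section{Proof of the cover criterion}\label{sec:finite}

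From now on $W$ is a finite Weyl group with longest element $w_0$. For $s\in S$, let $\omega_s$ be a positive multiple of the corresponding fundamental weight.

\subsection{Defects near the longest element}

\begin{lemma}\label{lem:top}
Suppose $w_0=-1$. Let $K\subseteq S$ consist of pairwise commuting generators, and let $w=w_0\prod_{s\in K}s$. Then $y\le w$ if and only if $y\omega_s\ne-\omega_s$ for all $s\in K$. In that case $q_w(y)=\lvert K\rvert-r$, where $r$ is the number of distinct root lines among the lines $\R(y\omega_s+\omega_s)$, $s\in K$.
\end{lemma}
\begin{proof}
We have $y\le w$ if and only if $w_0y\ge\prod_{s\in K}s$, that is, $K\subseteq\supp(w_0y)$. This says that $w_0y=-y$ fixes no $\omega_s$ with $s\in K$. If $y\le w$, the only orthogonal reflection taking $y\omega_s$ to $-\omega_s$ is the one along $y\omega_s+\omega_s$. Hence $d_w(y)=\lvert T\rvert-r$, while $\ell(w)=\lvert T\rvert-\lvert K\rvert$.
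\end{proof}

\begin{definition}\label{def:split}
A maximal dihedral reflection subgroup $M$ of type $B_2$ is \emph{split} for the pair $x\le w$ if $x$ is the minimum of $Mx$ and $I_M(w;x)$ consists of the five elements of $M$ of intrinsic length at most two.
\end{definition}

In such a slice the identity has degree two and the simple generators have degree three. Proposition~\ref{prop:delta}(2) therefore gives
\begin{equation}\label{eq:split}
 q_w(x)=0\text{ and $M$ split}\quad\Longrightarrow\quad q_w(s_\beta x)>0\text{ for both simple roots $\beta$ of $M$.}
\end{equation}

\subsection{Long jumps in type \texorpdfstring{$B_3$}{B3}}
Let $s_0,s_1,s_2$ be the generators of $B_3$, with simple roots $\eps_1$, $\eps_2-\eps_1$, $\eps_3-\eps_2$. We write words by their indices, so that $101$ means $s_1s_0s_1$, and we write $e$ for the identity. Here $w_0=-1$ has length $9$, and we take
\[
 \omega_0=\eps_1+\eps_2+\eps_3,\qquad\omega_1=\eps_2+\eps_3,\qquad\omega_2=\eps_3 .
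\]

\begin{lemma}\label{lem:B3}
If $(u,z,v)$ is a long jump in $B_3$, then $u=s_0$, $z=0101$ and $v=w_0s_0s_2$. Moreover, $\langle101,2\rangle$ is split for $u\le v$.
\end{lemma}
\begin{proof}
Write $v=w_0g$. The left and right descent sets $L,R$ of $v$ are the complements of those of $g$. The function $q_v$ is constant on each double coset $W_LyW_R$. Let $\hat y$ denote the maximum of this double coset. Then $\hat u<\hat z\le v$, and both $\hat u$ and $\hat z$ have all the descents of $v$.

Any $y\le v$ with $\ell(v)-\ell(y)\le2$ has defect zero. Hence
\[
 \ell(u)+3\le\ell(z)\le\ell(\hat z)\le\ell(v)-3=6-\ell(g).
\]
Since all defects for $w_0$ vanish, we have $1\le\ell(g)\le3$.

\emph{Case $\ell(g)=3$.} Here $u=e$, and $z=\hat z$ is one of the reflections $010$, $101$, $121$.
\begin{itemize}
\item If $z=010$, then $L=R=\{s_0\}$, so $g=121$ and $v=010210$. The seven reflections $0$, $1$, $2$, $010$, $101$, $121$, $01210$ lie below $v$, contradicting $q_v(e)=0$.
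\item If $z=101$, then $g$ has $s_0$ and $s_2$ as descents on both sides. This is impossible in length three.
\item If $z=121$, then $g$ has $s_0$ as a descent on both sides, so $g=010$. But then $\hat u=121=\hat z$.
\end{itemize}

\emph{Case $\ell(g)=1$.} We apply Lemma~\ref{lem:top}. For $g=s_2$ all defects vanish. For $g=s_0$ the elements of positive defect form the order ideal $\langle s_1,s_2\rangle$, so there is no jump.

For $g=s_1$ we have $q_v(y)>0$ exactly when $(y\omega_1,\omega_1)=1$. This inner product weakly decreases as $y$ increases in Bruhat order. So $(u\omega_1,\omega_1)=2$, that is, $u\in\langle s_0,s_2\rangle$. In a reduced word for $z$, select a reduced subword for $u$ together with one letter $1$. The selected letters are distinct, so they give an element $y$ with $u\lessdot y\le z$. It satisfies $(y\omega_1,\omega_1)=1$. By the definition of a jump, $y=z$, and the jump is not long.

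\emph{Case $\ell(g)=2$.} Now $\ell(\hat u)\le3$. If $g\ne02$, then $L$ and $R$ are different two-element sets, and no element of length at most three has all these descents. So $g=02$ and $L=R=\{s_1\}$, which leaves $\hat u\in\{1,121,101\}$. Elements of $\langle s_1,s_2\rangle$ fix $\omega_0$, so they have positive defect by Lemma~\ref{lem:top}. Thus $\hat u=101$.

Since $\ell(u)+3\le\ell(\hat z)\le4$, we get $u=s_0$, and $z=\hat z$ has length four. The elements of length four with $s_1$ as a descent on both sides are $0101$ and $1021$. If $z=1021$, then $u\lessdot02<z$ and $q_v(02)=q_v(z)>0$, which is not allowed in a jump. So $z=0101$.

Finally, $M=\langle101,2\rangle$ is the group of signed permutations of $\eps_2,\eps_3$, and $s_0$ is the minimum of $Ms_0$. By Lemma~\ref{lem:top}, an element $m\in M$ has $ms_0\not\le v$ exactly when it negates $\eps_3$ or $\eps_2+\eps_3$. These are the three elements of $M$ of intrinsic length at least three.
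\end{proof}

\subsection{Split subgroups in type \texorpdfstring{$B_n$}{Bn}}

\begin{lemma}\label{lem:Bn}
Let $W$ have type $B_n$, and let $q_w(x)=0$. If some subgroup is split for $x\le w$, then $q_w(y)>0$ for some $y$ with $x\lessdot y\le w$.
\end{lemma}
\begin{proof}
Each split subgroup $M$ has a short simple root $\alpha$ and a long simple root $\beta$. Choose $M$ so that $y=s_\beta x$ has minimal length. By \eqref{eq:split}, it suffices to show that $y$ covers $x$.

Suppose it does not. Lemma~\ref{lem:noncover} gives $M'\in\cD_\beta$ with $\hgt_{M'}(y)-\hgt_{M'}(x)\ge3$, and clearly $M'\ne M$. A long root of $B_n$ lies in only one subsystem of type $B_2$, so $M'$ has type $A_2$. Hence $x$ is the minimum of $M'x$, and $\beta$ is the sum of the simple roots $\beta_1,\beta_2$ of $M'$. After permuting coordinates and changing their signs, we may write
\[
 \alpha=\eps_1,\qquad\beta_1=\eps_2-\eps_1,\qquad\beta_2=\eps_3-\eps_2,\qquad\beta=\eps_3-\eps_1 .
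\]
Let $U$ be the span of these roots. The positive roots $\alpha,\beta_1,\beta_2$ form a base of $\Phi\cap U$, so they are the simple roots of $H=H_U\cong B_3$. They remain positive under $x^{-1}$, so $x$ is the minimum of $Hx$.

We use the above notation for $B_3$, and put $I=I_H(w;x)$. Since $M=\langle0,121\rangle$ is split,
\begin{equation}\label{eq:members}
 0121,\ 1210\in I,\qquad 01210,\ 21012\notin I .
\end{equation}
We will show that $\langle0,1\rangle$ or $\langle101,2\rangle$ is split. The long simple roots of these subgroups are $\beta_1$ and $\beta_2$, and $s_{\beta_i}x<y$. This will contradict the choice of $M$.

If neither $010$ nor $101$ lies in $I$, then $\langle0,1\rangle$ is split by \eqref{eq:members}. So assume that one of them does. By Proposition~\ref{prop:slice}(1), every maximal element $v$ of $I$ has the properties
\begin{equation}\label{eq:properties}
 q_v(e)=0,\qquad v\ge010\text{ or }v\ge101,\qquad v\not\ge01210 .
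\end{equation}

We claim that any $v\ge0121$ satisfying \eqref{eq:properties} lies above $1012$. The minimal coset representatives for $H/\langle s_0,s_1\rangle$ form the chain
\[
 e<2<12<012<1012<21012 .
\]
So if $v\not\ge1012$, then $v=012\cdot c$ with $c\in\langle s_0,s_1\rangle$. By \eqref{eq:properties} we have $v>0121$ and $c\not\ge10$, which forces $c=01$. But $v=01201$ has length five and lies above the six reflections $0$, $1$, $2$, $010$, $101$, $121$. This contradicts $q_v(e)=0$ and proves the claim.

Applying the claim to a maximal element above $0121$ gives $1012\in I$. The conditions \eqref{eq:properties} are invariant under inversion, so a maximal element above $1210$ gives $2101\in I$. The two nonsimple reflections of $\langle101,2\rangle$ are $21012$ and $1012101$. The latter lies above $01210$, so neither is in $I$ by \eqref{eq:members}. Thus $\langle101,2\rangle$ is split.
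\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Defects are additive over direct factors, so we may assume that $W$ is irreducible and not of type $F_4$. Suppose that $q_w(x)=0$ and that \eqref{eq:CP} fails. We must find a cover of $x$ in $[x,w]$ with positive defect.

By \cite[Cor.~1.3]{GG}, some upward neighbor $z\le w$ of $x$ has positive defect. Taking $z$ minimal gives a jump $(x,z,w)$, and we are done unless it is long. In that case Proposition~\ref{prop:localize} gives a long jump $(u,u',v)$ in a subgroup $H=H_U$, which has rank three because $W$ is finite. As in the proof of Corollary~\ref{cor:ADE}, the group $H$ is neither reducible nor of type $A_3$. Hence $H$ has Coxeter type $B_3$, and $W$ has Coxeter type $B_n$.

By Lemma~\ref{lem:B3}, some $M\subseteq H$ is split for $u\le v$. The slice $I_M(w;x)$ contains $I_M(v;u)$. It contains no further reflection, because $N_I(u)=N_v(u)$ by Proposition~\ref{prop:slice}(1). So the two slices are equal, and $M$ is split for $x\le w$. Lemma~\ref{lem:Bn} now gives the required cover.
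\end{proof}

\section{Parabolic quotients}\label{sec:parabolic}

\subsection{Types other than \texorpdfstring{$F_4$}{F4}}
Let $W^J$ be the set of minimal coset representatives, and let $w_0(J)$ be the longest element of $W_J$.

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}(1)]
Necessity follows from \eqref{eq:CP}. For sufficiency we use only that $W$ satisfies the cover criterion. Since $w\in M_J$, the interval $[e,w]$ is a union of cosets $yW_J$, and $q_w$ is constant on each. Put $x'=xw_0(J)\in W^J$, so that $q_w(x')=0$.

Let $x'\lessdot y'\le w$. If $y's<y'$ for some $s\in J$, then $y'=x's$ by the lifting property, and $q_w(y')=0$. Otherwise $y'\in W^J$. Then $y=y'w_0(J)$ lies in $M_J$ and satisfies $x\lessdot y\le w$, so $q_w(y')=q_w(y)=0$ by hypothesis. The cover criterion at $x'$ now shows that $q_w$ vanishes on $[x',w]$, which contains $[x,w]$.
\end{proof}

\subsection{A counterexample in type \texorpdfstring{$F_4$}{F4}}
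We use the simple roots
\[
 \alpha_1=\eps_2-\eps_3,\quad\alpha_2=\eps_3-\eps_4,\quad\alpha_3=\eps_4,\quad\alpha_4=\tfrac12(\eps_1-\eps_2-\eps_3-\eps_4).
\]
Then $w_0=-1$, and a root is positive when its first nonzero coordinate is positive. The weights $\omega_1=\eps_1+\eps_2$ and $\omega_4=\eps_1$ are themselves roots.

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}(2)]
Let $J=\{s_2,s_3\}$ and $w=w_0s_1s_4\in M_J$. Let $x$ be the signed permutation
\[
 \eps_1\mapsto\eps_3,\qquad\eps_2\mapsto\eps_4,\qquad\eps_3\mapsto-\eps_1,\qquad\eps_4\mapsto-\eps_2 .
\]
The roots $x\alpha_2=\eps_2-\eps_1$ and $x\alpha_3=-\eps_2$ are negative, so $x\in M_J$. The vectors
\[
 \mu_1=x\omega_1+\omega_1=\eps_1+\eps_2+\eps_3+\eps_4,\qquad\mu_4=x\omega_4+\omega_4=\eps_1+\eps_3
\]
span distinct root lines. By Lemma~\ref{lem:top}, we have $x\le w$ and $q_w(x)=0$.

Let $x\to y=s_\beta x\le w$ with $\beta\in\Phi^+$, and let $i\in\{1,4\}$. Both $\beta$ and $x^{-1}\beta$ are positive, and $(x\omega_i,\omega_i)=0$. Hence
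\[
 (y\omega_i,\omega_i)=-(x\omega_i,\beta^\vee)(\beta,\omega_i)\le0 .
\]
As $y\omega_i\ne-\omega_i$, the roots $y\omega_i$ and $\omega_i$ make an angle of $90^\circ$ or $120^\circ$. In $F_4$, the sum of two roots of equal length at either of these angles spans a root line. So by Lemma~\ref{lem:top}, $q_w(y)=0$ unless $y\omega_1+\omega_1$ and $y\omega_4+\omega_4$ are proportional.

These two vectors are congruent to $\mu_1$ and $\mu_4$ modulo $\beta$. They can therefore be proportional only if $\beta$ lies in the plane spanned by $\mu_1$ and $\mu_4$. The positive roots in that plane are
\[
 \tfrac12\mu_1,\qquad\mu_4,\qquad a=\tfrac12(\eps_1-\eps_2+\eps_3-\eps_4),\qquad b=\eps_2+\eps_4 .
\]
For the first two we have $s_\beta x\not\le w$. For the last two,
\[
 s_ax\alpha_2=\eps_3-\eps_4\in\Phi^+,\qquad s_bx\alpha_3=\eps_4\in\Phi^+,
\]
so neither $s_ax$ nor $s_bx$ lies in $M_J$. Thus $x\le w$ satisfies the hypothesis of Conjecture~\ref{conj:parabolic}.

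On the other hand, $x^{-1}b=\eps_2-\eps_4$ is positive, so $z=s_bx$ lies above $x$. We compute
\[
 z\omega_1+\omega_1=\eps_1+\eps_3=z\omega_4+\omega_4 .
\]
By Lemma~\ref{lem:top}, $z\le w$ and $q_w(z)=1$. Hence $X_w$ is not rationally smooth at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
The proof of Theorem~\ref{thm:parabolic}(1) shows that the cover criterion implies Conjecture~\ref{conj:parabolic}. By Theorem~\ref{thm:parabolic}(2), the criterion fails in $F_4$, and hence in every Weyl group with a factor of that type.
\end{proof}

\begin{remark}
The only step of Section~\ref{sec:finite} that does not apply to $F_4$ is Lemma~\ref{lem:Bn}, since a long root of $F_4$ lies in three subsystems of type $B_2$. In particular, every pair $x\le w$ violating the cover criterion in $F_4$ has a split subgroup. In the example it is $\langle s_a,s_b\rangle$.
\end{remark}

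\end{document}
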